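\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the width of Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a permutation $w$, let $f^w_i$ be the size of the $i$th rank of the Bruhat
interval $[e,w]$. Stanley proved that Bruhat order on a Weyl group has the
Sperner property, and Bj\"orner and Ekedahl showed that the order matchings
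behind his theorem persist in the lower half of every interval $[e,w]$. We show
that they can break down immediately above the middle, and by a polynomial
margin. There is a constant $c>0$ such that, for all large $n$, some interval
$[e,w]$ in the symmetric group $S_n$ contains an antichain of size at least
\[
n^{c}\,\max_i f^w_i .
\]
Consequently the cohomology of a Schubert variety in the complete flag manifold
can be very far from having the weak Lefschetz property. We also find lower
intervals with two upper sets that are almost complementary.

The proofs compare a random element of a suitable interval with a Gaussian field
that is pinned along a periodic family of curves.
\end{abstract}

\section{Introduction}

Let $W$ be a Weyl group with its Bruhat order and length function $\ell$. For
$w\in W$, let
\[
f^w_i:=|\{u\in W \mid u\le w \text{ and } \ell(u)=i\}|.
\]
These are the rank numbers of the interval $[e,w]$, and also the even Betti
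numbers of the Schubert variety $X_w$. Each rank is an antichain. The interval
has the \emph{Sperner property} if it has no antichain with more than
$\max_i f^w_i$ elements. Our references for Bruhat order and for Sperner theory
are \cite{BB} and \cite{Engel}.

Stanley \cite{Stanley} deduced from the hard Lefschetz theorem that $W$ and its
parabolic quotients have the Sperner property. Bj\"orner and Ekedahl carried half
of his argument over to singular Schubert varieties. By \cite[Theorem~B]{BE},
\begin{equation}\label{eq:BE}
\begin{minipage}{0.8\textwidth}
\emph{for $0\le i<\ell(w)/2$, the interval $[e,w]$ contains $f^w_i$ disjoint
saturated chains from rank $i$ to rank $\ell(w)-i$.}
\end{minipage}
\end{equation}
When the rank numbers are symmetric, \eqref{eq:BE} gives the Sperner property
for $[e,w]$. For singular $X_w$ it leaves open what happens in the upper half,
and we know of no earlier example of a lower interval in a Weyl group that is
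not Sperner. Our main result is that the property fails in the symmetric groups
by a power of $n$.

\begin{maintheorem}\label{thmA}
There is a constant $c>0$ with the following property. For every sufficiently
large $n$ there are $w\in S_n$ and an antichain $\mathcal A\subseteq[e,w]$ such
that
\[
|\mathcal A|\ \ge\ n^{c}\,\max_i f^w_i .
\]
Moreover, $|\ell(u)-\ell(w)/2|\le \ell(w)^{3/4}$ for all $u\in\mathcal A$.
\end{maintheorem}

The ratio $|\mathcal A|/\max_i f_i^w$ never exceeds the number of ranks, which is
at most $n^2$. So its largest value does grow polynomially. We make no attempt to
optimize $c$. Symmetric groups are standard parabolic subgroups of the other
classical Weyl groups, finite and affine, so the theorem holds for those groups
too.

A \emph{matching} between two consecutive ranks is a set of disjoint cover
relations between them. By \eqref{eq:BE}, for $k<\ell(w)/2$ some matching between
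ranks $k$ and $k+1$ covers rank $k$. The bound $\ell(w)/2$ turns out to be
asymptotically sharp, even if one asks only that the smaller rank be covered.

\begin{maintheorem}\label{thmB}
The element $w$ of Theorem \ref{thmA} can be chosen so that, for some $k$ with
\[
\ell(w)/2\ \le\ k\ \le\ \ell(w)/2+\ell(w)^{3/4},
\]
no matching between ranks $k$ and $k+1$ of $[e,w]$ covers either of the two
ranks.
\end{maintheorem}

The source of \eqref{eq:BE} is that multiplication by an ample class on
$H^*(X_w,\Q)$ is injective below the middle degree. One says that this ring has
the \emph{weak Lefschetz property} if multiplication by some class in $H^2$ has
maximal rank in every degree. The cokernel of such a class would have dimension
$\max_i f^w_i$.

\begin{maintheorem}\label{thmC}
Let $w$ be as in Theorem \ref{thmA}. Then, for every $\eta\in H^2(X_w,\Q)$,
\[
\dim H^*(X_w,\Q)/\eta H^*(X_w,\Q)\ \ge\ n^{c}\,\max_i f^w_i .
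\]
In particular, $H^*(X_w,\Q)$ does not have the weak Lefschetz property.
\end{maintheorem}

The weak Lefschetz property would have implied that the sequence $(f^w_i)$ is
unimodal. Unimodality for lower intervals of Weyl groups is discussed in
\cite{BGH}. We do not settle that question here; Theorem \ref{thmC} only closes
this route to it.

The cause of these failures is negative correlation. Johnson, Leader and Long
\cite{JLL} proved that any two upper sets in Bruhat order on $S_n$ are
non-negatively correlated under the uniform measure. On lower intervals this
fails as badly as it can.

\begin{maintheorem}\label{thmD}
For every $\varepsilon>0$ there are a permutation $w$ and upper sets $U_1,U_2$ of
the poset $P=[e,w]$ such that
\[
|U_1|,\,|U_2|\ \ge\ (\tfrac12-\varepsilon)|P|
\qquad\text{and}\qquad |U_1\cap U_2|\ \le\ \varepsilon|P|.
\]
\end{maintheorem}

The permutations in these theorems are very large. A bounded failure of the
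Sperner property can be checked by hand. For $v\in S_d$, write
$v^{(r)}\in S_{dr}$ for the direct sum of $r$ copies of $v$.

\begin{maintheorem}\label{thmE}
Let $v=(5,12,11,10,1,9,8,7,6,4,3,2)\in S_{12}$, in one-line notation. There is a
constant $\lambda>1$ such that, for all large $r$, the interval $[e,v^{(r)}]$ has
an antichain of size at least $\lambda\max_i f_i^{v^{(r)}}$.
\end{maintheorem}

We produce antichains by finding an order-preserving function that is more
concentrated than the rank function. This idea goes back to Alekseev
\cite{Alekseev}; see \cite[Chapter~7]{Engel}. Canfield and Harper \cite{CH} used
it to show that the partition lattice has antichains exceeding its largest rank
by an unbounded factor. Gaussian approximation of the counting functions that
define Bruhat order has been used for another purpose by Christo and Michelen
\cite{CM}.

The new ingredient is the choice of $w$. It forces these counting functions to be
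nearly constant along a periodic family of curves. A large fluctuation survives,
in which a permutation moves up in Bruhat order in some regions and down in
others. The length detects this fluctuation, but another order-preserving
function does not.

Section 2 recalls what we need about double cosets. In Section 3 we construct the
interval and compare it with a Gaussian vector, and Section 4 contains the two
variance estimates on which everything rests. Theorems \ref{thmA}, \ref{thmB} and
\ref{thmD} are proved in Section 5, Theorem \ref{thmC} in Section 6, and Theorem
\ref{thmE} in Section 7.

\section{Double cosets}

Cut $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_N$ of sizes
$a_1,\dots,a_N$, and again into consecutive blocks $J_1,\dots,J_N$ of sizes
$b_1,\dots,b_N$. The \emph{table} of $u\in S_n$ is the matrix
\[
M_{ij}=|u(I_i)\cap J_j|.
\]
Every non-negative integer matrix with row sums $a_i$ and column sums $b_j$
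occurs. The permutations with a given table form a double coset of two Young
subgroups. The \emph{heights} of the table, or of $u$, are
\[
H_u(i,j)=\sum_{k\le i,\ l>j}M_{kl}\qquad(0\le i,j\le N).
\]
If $i$ or $j$ is $0$ or $N$, the height does not depend on $u$.

\begin{lemma}\label{lem:order}
If $u\le v$, then $H_u\le H_v$. If $w$ is the longest element of its double
coset, then $u\le w$ if and only if $H_u\le H_w$.
\end{lemma}

\begin{proof}
Put $r_u(p,q)=|\{t\le p\mid u(t)>q\}|$. By \cite[Theorem~2.1.5]{BB}, $u\le v$ is
equivalent to $r_u\le r_v$. The function $H_u$ is the restriction of $r_u$ to the
ends of the blocks, and the first statement follows.

Let $p_0\le p\le p_1$ and $q_0\le q\le q_1$, where $p_0,p_1$ are consecutive ends
of blocks $I_i$ and $q_0,q_1$ are consecutive ends of blocks $J_j$. For all $u$,
\begin{align*}
r_u(p,q)&\le\min\{r_u(p_0,q)+p-p_0,\ r_u(p_1,q)\},\\
r_u(p,q)&\le\min\{r_u(p,q_1)+q_1-q,\ r_u(p,q_0)\}.
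\end{align*}
Both are equalities for $u=w$, because $w$ is decreasing on each $I_i$ and
$w^{-1}$ is decreasing on each $J_j$. Hence the inequality $r_u\le r_w$ spreads
from the ends of the blocks to all pairs $(p,q)$.
\end{proof}

For $N\times N$ matrices define the symmetric bilinear form
\[
B(M,M')=\sum_{i,j,k,l}\sgn(k-i)\sgn(j-l)\,M_{ij}M'_{kl}.
\]

\begin{lemma}\label{lem:moments}
There are $\prod a_i!\prod b_j!/\prod M_{ij}!$ permutations with table $M$. The
length of a uniformly random one has mean
\[
\bar\ell(M)=\tfrac12\tbinom n2+\tfrac14B(M,M)
\]
and variance at most $\sum a_i^3+\sum b_j^3$.
\end{lemma}

\begin{proof}
Such a permutation is specified by distributing the values in each $J_j$ among
the blocks $I_i$, and then ordering the values given to each $I_i$. Counting
inversions at each step, we get the length generating function
\[
q^{\,\sum_{i<k,\,j>l}M_{ij}M_{kl}}\ \prod_i[a_i]_q!\ \prod_j
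\frac{[b_j]_q!}{\prod_i[M_{ij}]_q!}.
\]
Put $q=1$ to get the count. The distribution with generating function $[k]_q!$
has mean $\frac12\binom k2$ and variance $k(k-1)(2k+5)/72\le k^3$. Means and
variances add when generating functions are multiplied, and this gives the bound
on the variance.

It also shows that a pair of positions contributes $\frac12$ to the mean if the
positions lie in one block $I_i$ or their values lie in one block $J_j$. Any
other pair is an inversion or not according to the blocks involved. Summing over
all pairs gives $\bar\ell(M)$.
\end{proof}

\section{A pinned interval}

Let $K$ be a large even integer, and put
\[
N=K^2,\qquad m=K^{\kappa},\qquad \tau=N^2m^{3/2}.
\]
Here $\kappa$ is a large fixed integer. The letters $C$ and $c'$ denote positive
absolute constants, which may change from line to line. We write $O^*(Y)$ for a
quantity of absolute value at most $K^{C}Y$, where $C$ does not depend on
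$\kappa$. Only finitely many such terms appear. We may therefore fix $\kappa$ so
that each term $O^*(m^{-\delta})$ below, with $\delta\ge 0.01$, is at most
$K^{-3}$. After that, $K$ is taken sufficiently large.

Let $\beta_j=2$ if $j$ is congruent modulo $K$ to one of $1,\dots,K/2$, and
$\beta_j=1$ otherwise. We work near the $N\times N$ table
\[
\mu_{ij}=m\beta_j .
\]
Thus the block sizes are $a_i=\frac32Nm$ and $b_j=Nm\beta_j$, and
$n=\frac32N^2m$. By Lemma \ref{lem:moments},
\begin{equation}\label{eq:noise}
\text{the length has variance at most $16\tau^2$ on each double coset.}
\end{equation}

Let $\cC=\{1,\dots,N-1\}^2$. A vector $x\in\R^{\cC}$ is extended by zero to
$\{0,\dots,N\}^2$, and $\partial x$ is the $N\times N$ matrix
\[
(\partial x)_{ij}=x(i,j-1)+x(i-1,j)-x(i,j)-x(i-1,j-1).
\]
Its row and column sums vanish, and
$x(i,j)=\sum_{k\le i,\,l>j}(\partial x)_{kl}$. The table of any $u\in S_n$ is
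$\mu+\partial x$, where $x=H_u-H_\mu\in\Z^{\cC}$ and $H_\mu$ denotes the heights
of $\mu$. The transpose of $\partial$ is given by
\begin{equation}\label{eq:adjoint}
(\partial^*F)(i,j)=F_{i,j+1}+F_{i+1,j}-F_{ij}-F_{i+1,j+1}.
\end{equation}
Define an inner product on $\R^\cC$ by
\[
Q(x,y)=\sum_{i,j}\frac{(\partial x)_{ij}(\partial y)_{ij}}{\mu_{ij}},
\]
and put $Q(x)=Q(x,x)$. Let $\|\cdot\|$ be the maximum norm. We have
\begin{equation}\label{eq:norms}
\|x\|^2\le n\,Q(x),\qquad |Q(x,y)|\le 16N^2\|x\|\,\|y\|/m .
\end{equation}
The first inequality is Cauchy--Schwarz applied to
$\|x\|\le\sum|(\partial x)_{ij}|$.

Split $\cC$ into the \emph{pinned} points and the \emph{free} points,
\[
Z=\{(i,j)\in\cC\mid i\equiv j \bmod K\},\qquad V=\cC\setminus Z.
\]
Put $p=m^{-0.4}$, and let $x^*\in\R^\cC$ be the vector such that
\begin{equation}\label{eq:pressure}
Q(x^*,y)=-p\sum_{z\in Z}y(z)\qquad\text{for all } y\in\R^\cC .
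\end{equation}
By \eqref{eq:norms}, $\|x^*\|^2\le nQ(x^*)\le npN^2\|x^*\|$, so
$\|x^*\|=O^*(m^{0.6})$. Let $x^0=\lfloor x^*\rfloor$, rounded coordinatewise. The
matrix
\[
\mu+\partial\bigl(x^0+\lfloor m^{0.55}\rfloor\,\mathbf 1_V\bigr)
\]
has positive integer entries. \emph{Let $w_K$ be the longest permutation with
this table.}

For $u\in S_n$ put $y=H_u-H_\mu-x^0$. Lemma \ref{lem:order} says that
\begin{equation}\label{eq:feasible}
u\le w_K\quad\Longleftrightarrow\quad y\le0\ \text{on } Z
\ \text{ and }\ y\le m^{0.55}\ \text{on } V .
\end{equation}
We shall see that the conditions on $Z$ are nearly tight for a typical
$u\le w_K$, while those on $V$ play almost no role.

Regard $\R^V$ as the subspace of vectors vanishing on $Z$. Let $G$ be the
centered Gaussian vector in $\R^V$ with density proportional to $e^{-Q/2}$. For
every linear form $\Lambda$ on $\R^V$,
\begin{equation}\label{eq:gauss}
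\Var\Lambda(G)=\max_{0\ne\xi\in\R^V}\frac{\Lambda(\xi)^2}{Q(\xi)} .
\end{equation}
We write $y=y_Z+y_V$, with the two summands supported on $Z$ and on $V$.

\begin{proposition}\label{prop:coupling}
Let $u$ be uniformly random in $[e,w_K]$. The table of $u$ can be coupled with
$G$ so that, with probability at least $1-K^{-2}$,
\[
\|y_Z\|\le m^{0.45},\qquad \|y_V\|\le m^{0.52}
\qquad\text{and}\qquad y_V=\lfloor G\rfloor .
\]
\end{proposition}

\begin{proof}
Call $y\in\Z^\cC$ \emph{feasible} if it comes from some $u\le w_K$. For integers
$\nu\ge1$ and $d\ge-\nu$, put $r_\nu(d)=\nu^d\nu!/(\nu+d)!$. This is
$\prod_{t=1}^{d}(1+t/\nu)^{-1}$ for $d\ge0$, and $\prod_{t=0}^{|d|-1}(1-t/\nu)$
for $d<0$. Hence $r_\nu(d)\le1$, and it weakly decreases as $d$ moves away from
$0$. Also,
\[
\log r_\nu(d)=-\frac{d^2}{2\nu}+O\Bigl(\frac{|d|}{\nu}+\frac{|d|^3}{\nu^2}\Bigr)
\qquad\text{for } |d|\le\nu/2 .
\]
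The entry $\mu_{ij}$ depends only on $j$, and the columns of $\partial x$ sum to
zero. So Lemma \ref{lem:moments} shows that the probability of a feasible $y$ is
proportional to $\rho(x^0+y)$, where
\[
\rho(x)=\prod_{i,j}r_{\mu_{ij}}\bigl((\partial x)_{ij}\bigr).
\]
The estimates for $r_\nu$ give
\begin{align}
\log\rho(x)&=-\tfrac12Q(x)+O^*(m^{-0.14})
&&\text{if }\|\partial x\|\le m^{0.62},\label{eq:near}\\
\log\rho(x)&\le-\tfrac15m^{0.24}
&&\text{if }\|\partial x\|> m^{0.62}.\label{eq:far}
\end{align}
In particular, $\log\rho(x^0)=O^*(m^{0.2})$.

Suppose that $\|\partial(x^0+y)\|\le m^{0.62}$. Then $\|y\|=O^*(m^{0.62})$, so
$Q(x^0-x^*,y)=O^*(m^{-0.38})$. From \eqref{eq:pressure} and \eqref{eq:near} we
obtain
\begin{equation}\label{eq:ratio}
\log\frac{\rho(x^0+y)}{\rho(x^0)}
=p\sum_{z\in Z}y(z)-\tfrac12Q(y)+O^*(m^{-0.14}).
\end{equation}

Let $\Omega$ be the set of $y\in\Z^\cC$ with $-m^{0.45}\le y\le0$ on $Z$ and
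$\|y_V\|\le m^{0.52}$. Every $y\in\Omega$ is feasible and satisfies
\eqref{eq:ratio}. We claim that every feasible $y\notin\Omega$ has
\[
\rho(x^0+y)\le\rho(x^0)\exp(-m^{0.03}).
\]
If $\|\partial(x^0+y)\|>m^{0.62}$, this follows from \eqref{eq:far}. Otherwise
\eqref{eq:ratio} applies, and both of its main terms are non-positive by
\eqref{eq:feasible}. If $\|y_Z\|>m^{0.45}$, the first is less than $-m^{0.05}$.
If $\|y_V\|>m^{0.52}$, the second is less than $-m^{0.04}/(3N^2)$ by
\eqref{eq:norms}. This proves the claim. There are at most
$(n+1)^{N^2}\le\exp(K^5)$ tables, and $0\in\Omega$. Therefore
$\Prob(y\notin\Omega)\le K^{-3}$.

Now let $y\in\Omega$, and let $\xi$ lie in the unit cube $y_V+[0,1)^V$. By
\eqref{eq:norms}, $Q(y)=Q(\xi)+O^*(m^{-0.03})$. Insert this in \eqref{eq:ratio}
and sum over $y_Z$, whose range does not depend on $y_V$. We find that,
conditionally on $\Omega$, the probability of a given $y_V$ is proportional to
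\[
\bigl(1+O^*(m^{-0.03})\bigr)\,\Prob(\lfloor G\rfloor=y_V).
\]
Each coordinate of $G$ has variance at most $n$, by \eqref{eq:norms} and
\eqref{eq:gauss}. Chebyshev's inequality thus gives
$\Prob(\|\lfloor G\rfloor\|>m^{0.52})=O^*(m^{-0.04})$. So the law of $y_V$ is
within total variation distance $O(K^{-3})$ of the law of $\lfloor G\rfloor$. A
maximal coupling has the required property.
\end{proof}

\section{Two variances}

We first linearize the length. Put
\[
g(i,j)=m(\beta_j+\beta_{j+1}),\qquad\text{so that}\quad 2m\le g\le4m .
\]

\begin{lemma}\label{lem:linear}
For every table $\mu+\partial x$,
\[
\bar\ell(\mu+\partial x)=\tfrac12\tbinom n2+\sum_{z\in\cC}g(z)x(z)
+\tfrac14B(\partial x,\partial x).
\]
\end{lemma}

\begin{proof}
For any matrix $M$ we have $B(M,\mu)=\sum M_{ij}F_{ij}$, where
\[
F_{ij}=m\,(N+1-2i)\sum_l\sgn(j-l)\beta_l .
\]
Since $\sum_i(N+1-2i)=0$, we get $B(\mu,\mu)=0$. By \eqref{eq:adjoint},
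$\partial^*F=2g$. Now expand the formula of Lemma \ref{lem:moments}.
\end{proof}

Consider the following two linear forms on $\R^V$:
\[
\Lambda(\xi)=\sum_{z\in V}g(z)\xi(z),\qquad
\Lambda'(\xi)=\sum_{z\in V}4m\,\xi(z).
\]
Their coefficients agree within a factor of two, and those of $\Lambda'$ are the
larger ones. Nevertheless $\Lambda'(G)$ has much the smaller variance.

\begin{lemma}\label{lem:small}
$\Var\Lambda'(G)\le\tau^2$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the $K$-periodic function on $\Z$ with $\Phi(t)=2m\,t(t-K)$ for
$0\le t\le K$. Put $F_{ij}=\Phi(i-j)$. By \eqref{eq:adjoint},
\[
(\partial^*F)(i,j)=\Phi(i-j-1)+\Phi(i-j+1)-2\Phi(i-j),
\]
and this equals $4m$ at every free point. Hence
$\Lambda'(\xi)=\sum F_{ij}(\partial\xi)_{ij}$ for $\xi\in\R^V$. Since
$|\Phi|\le mK^2/2$, Cauchy--Schwarz gives
\[
\Lambda'(\xi)^2\le Q(\xi)\sum_{i,j}\mu_{ij}F_{ij}^2
\le Q(\xi)\cdot N^2\cdot2m\cdot\frac{m^2K^4}{4}=\frac{\tau^2}{2}\,Q(\xi).
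\]
Apply \eqref{eq:gauss}.
\end{proof}

\begin{lemma}\label{lem:large}
$\Var\Lambda(G)\ge c'K^2\tau^2$.
\end{lemma}

\begin{proof}
Put $s(j)=\sin(2\pi j/K)$ and $\chi(j)=\sin(\pi j/N)$, and let
\[
\psi(i,j)=\chi(i)\chi(j)\bigl(s(j)-s(i)\bigr).
\]
This vanishes on $Z$, and also when $i$ or $j$ is $0$ or $N$. So $\psi\in\R^V$.

For a product $x(i,j)=f(i)h(j)$ we have
\[
(\partial x)_{ij}=-\bigl(f(i)-f(i-1)\bigr)\bigl(h(j)-h(j-1)\bigr).
\]
The increments of $\chi$ are at most $\pi/N$ in absolute value, and those of
$\chi s$ are at most $3\pi/K$. Hence $\|\partial\psi\|\le6\pi^2/(NK)$, and
\[
Q(\psi)\le\frac{C}{K^2m}.
\]

By the choice of the $\beta_j$, we have $g(i,j)=m\,(3+\sgn s(j))$. The symmetry
$j\mapsto N-j$ shows that $\sum_j\chi(j)s(j)=0$. Therefore
\[
\Lambda(\psi)=m\Bigl(\sum_i\chi(i)\Bigr)\Bigl(\sum_j\chi(j)|s(j)|\Bigr)
\ge c'mN^2 .
\]
Now \eqref{eq:gauss} gives $\Var\Lambda(G)\ge c'K^2N^4m^3=c'K^2\tau^2$.
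\end{proof}

We translate these estimates back to the interval. Define
\[
\Psi(u)=\sum_{z\in V}\bigl(4m-g(z)\bigr)H_u(z).
\]
The coefficients are non-negative integers. By Lemma \ref{lem:order}, $\Psi$ is
an integer-valued function that weakly increases along Bruhat order. The next
result says that, to first order, its fluctuations are the opposite of those of
the length.

\begin{proposition}\label{prop:key}
There are real numbers $\ell_0$ and $\Psi_0$, and a probability space carrying
\begin{itemize}
\item a uniformly random element $u$ of $[e,w_K]$,
\item a centered Gaussian variable $X$ with standard deviation
$\sigma\ge c'K\tau$,
\item an event $\Gamma$ of probability at least $1-K^{-2}$,
\end{itemize}
such that the errors
\[
R_1=\ell(u)-\ell_0-X,\qquad R_2=\Psi(u)-\Psi_0+X
\]
satisfy $\E(R_1^2\mathbf 1_\Gamma)\le C\tau^2$ and
$\E(R_2^2\mathbf 1_\Gamma)\le C\tau^2$.
\end{proposition}

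\begin{proof}
Couple a random table $M$ with $G$ as in Proposition \ref{prop:coupling}, and let
$\Gamma$ be the event described there. Given $M$ and $G$, choose $u$ uniformly
among the permutations with table $M$. Since $[e,w_K]$ is a union of double
cosets, $u$ is uniform on it. Put $X=\Lambda(G)$. Lemma \ref{lem:large} gives the
bound on $\sigma$.

Let $\ell_0=\frac12\binom n2+\sum_{z\in\cC} g(z)x^0(z)$. On $\Gamma$, the
quadratic term in Lemma \ref{lem:linear} is $O^*(m^{1.2})$. The contribution of
$y_Z$ to the linear term is $O^*(m^{1.45})$, and replacing $y_V$ by $G$ costs
$O^*(m)$. Hence $|\bar\ell(M)-\ell_0-X|\le\tau$ on $\Gamma$. Together with
\eqref{eq:noise}, this gives the bound for $R_1$.

Let $\Psi_0=\sum_{z\in V}(4m-g(z))(H_\mu(z)+x^0(z))$. On $\Gamma$,
\[
\Psi(u)-\Psi_0=\Lambda'(y_V)-\Lambda(y_V)=\Lambda'(G)-X+O^*(m).
\]
The bound for $R_2$ follows from Lemma \ref{lem:small}.
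\end{proof}

\section{Proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmD}}

We multiply $[e,w_K]$ by a Boolean lattice. This smooths the rank numbers and
moves the bulk of the interval to the middle. Put
\[
r=2K\tau^2=2K^{3\kappa+9}.
\]
Let $w$ be the direct sum of $w_K$ and the Coxeter element
$s_1s_2\cdots s_r\in S_{r+1}$. Then $P=[e,w]$ is the product of $[e,w_K]$ and a
Boolean lattice of rank $r$. A uniformly random element of $P$ has length
$\ell(u)+Y$, where $u$ is as in Proposition \ref{prop:key} and $Y$ is an
independent binomial variable with parameters $r$ and $\frac12$.

\begin{lemma}\label{lem:antichain}
The interval $P$ contains an antichain of size at least $c'|P|/(\sqrt K\,\tau)$,
all of whose elements have length within $\ell(w)^{3/4}$ of $\ell(w)/2$.
\end{lemma}

\begin{proof}
The integer-valued function $\varphi=\ell(u)+Y+\Psi(u)$ is strictly increasing on
$P$. So its level sets are antichains. The variable $X$ cancels from it:
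\[
\varphi-\ell_0-\Psi_0-r/2=R_1+R_2+(Y-r/2).
\]
By Chebyshev's inequality there is an absolute constant $t\ge1$ such that at
least half of the elements of $P$ satisfy
\[
|R_1+R_2|\le t\sqrt r\qquad\text{and}\qquad |Y-r/2|\le t\sqrt r .
\]
(Note that $R_1+R_2$ is a function of $u$ alone.) On these elements $\varphi$
takes at most $5t\sqrt r$ values. Hence at least $|P|/(10t\sqrt r)$ of them lie
in one level set.

Since $\ell(w)=\ell(w_K)+r$, their lengths differ from $\ell(w)/2$ by at most
$t\sqrt r+\ell(w_K)$. As $\ell(w_K)=O^*(m^2)$ and $r\ge m^3$, this is at most
$r^{3/4}\le\ell(w)^{3/4}$.
\end{proof}

We bound the total variation of the rank numbers, which is at least twice their
maximum. We put $f^w_k=0$ for $k<0$ and for $k>\ell(w)$.

\begin{lemma}\label{lem:variation}
$\displaystyle\sum_k|f^w_k-f^w_{k-1}|\le C|P|/(K\tau)$.
\end{lemma}

\begin{proof}
For a summable function $h$ on $\Z$, put $\Delta h(k)=h(k)-h(k-1)$, and let
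$\|h\|_1$ be its $\ell^1$-norm. If $h$ is a unimodal probability distribution,
then $\|\Delta h\|_1=2\max h$. Let $b$ be the law of $Y$. It has
$\max b\le r^{-1/2}$, and it is the convolution square of the binomial law with
$r/2$ trials. Hence
\[
\|\Delta b\|_1\le2/\sqrt r,\qquad \|\Delta^2b\|_1\le8/r .
\]

Let $h$ be the law of $\ell(u)$, so that $f^w/|P|=h*b$. Let $h'$ be the law of
$T=\lfloor\ell_0+X\rfloor$. It is unimodal with $\max h'\le1/\sigma$, and so
$\|\Delta(h'*b)\|_1\le2/\sigma$. The $\ell^1$-distance between the translates of
$\Delta b$ by $\ell(u)$ and by $T$ is at most
\[
\min\bigl\{\,|\ell(u)-T|\cdot\|\Delta^2b\|_1,\ 2\|\Delta b\|_1\bigr\}.
\]
Use the first bound on $\Gamma$ and the second off $\Gamma$, and take
expectations. Since $|\ell(u)-T|\le|R_1|+1$, Proposition \ref{prop:key} gives
\[
\|\Delta(h*b)\|_1\le\frac2\sigma+\frac{C\tau}{r}+\frac{4}{K^2\sqrt r}
\le\frac{C}{K\tau}.\qedhere
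\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By the two lemmas, $P$ has an antichain $\mathcal A$ in the required ranks with
\begin{equation}\label{eq:final}
|\mathcal A|\ \ge\ c'\sqrt K\,\sum_k|f^w_k-f^w_{k-1}|
\ \ge\ c'\sqrt K\,\max_k f^w_k .
\end{equation}
The permutation $w$ acts on at most $3K^{3\kappa+9}$ letters. Now let $n$ be any
large integer, and choose the largest even $K$ with $3K^{3\kappa+9}\le n$. Adding
fixed points, we regard $w$ as an element of $S_n$; this does not change $[e,w]$.
The theorem follows with $c=1/(6\kappa+19)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $k_0,\dots,k_1$ be the ranks within $\ell(w)^{3/4}$ of $\ell(w)/2$. Suppose
that, for $k_0\le k<k_1$, some matching between ranks $k$ and $k+1$ covers the
smaller of the two. These matchings fit together into a partition of the ranks
$k_0,\dots,k_1$ into chains. The number of chains is
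\[
f^w_{k_0}+\sum_{k_0<k\le k_1}\max\{f^w_k-f^w_{k-1},0\}
\ \le\ \sum_k|f^w_k-f^w_{k-1}|.
\]
Each chain meets $\mathcal A$ at most once, and for large $K$ this contradicts
\eqref{eq:final}. So the matching fails to exist for some $k$ in this range. By
\eqref{eq:BE}, that $k$ is at least $\ell(w)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
In the interval $[e,w_K]$ consider the upper sets
\[
U_1=\{u\mid\ell(u)>\ell_0\},\qquad U_2=\{u\mid\Psi(u)>\Psi_0\}.
\]
We have $\Prob(|X|\le\sigma/\sqrt K)\le K^{-1/2}$. By Proposition \ref{prop:key}
and Chebyshev's inequality, $\Prob(|R_i|>\sigma/\sqrt K)=O(K^{-1})$ for $i=1,2$.
So, outside an event of probability $O(K^{-1/2})$, both $|R_1|$ and $|R_2|$ are
smaller than $|X|$. When this holds, $u\in U_1$ exactly if $X>0$, and $u\in U_2$
exactly if $X<0$. Let $K$ tend to infinity.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Write $H=H^*(X_w,\Q)$. The Schubert cell decomposition shows that $H$ is a
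quotient of the cohomology ring of the flag manifold. The Schubert classes
$\sigma_u$ with $u\le w$ restrict to a basis, and the other Schubert classes
restrict to zero. In particular, $H$ is generated by $H^2$. By Monk's formula
\cite[Chapter~10]{Fulton}, for $\eta\in H^2$ the product $\eta\sigma_u$ is a
linear combination of classes $\sigma_v$ with $v$ covering $u$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\mathcal A$ be the antichain of Theorem \ref{thmA}. Let $U$ be the upper set
of $[e,w]$ that it generates, and let $L$ be the span of the $\sigma_u$ with
$u\in U$. The elements of $\mathcal A$ are minimal in $U$. Hence $\eta L$ lies in
the span of the $\sigma_u$ with $u\in U\setminus\mathcal A$. It follows that
multiplication by $\eta$ has a kernel of dimension at least $|\mathcal A|$ on
$L$, and so also on $H$. Its cokernel on $H$ has the same dimension as its
kernel. This proves the inequality.

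Suppose that $\eta$ had maximal rank in every degree. Let $k$ be least such that
$\eta\colon H^{2k}\to H^{2k+2}$ is surjective. The ring $H/\eta H$ is generated
in degree $2$ and vanishes in degree $2k+2$, so it vanishes in all higher
degrees. In lower degrees $\eta$ is injective. Thus
$\dim H/\eta H=\sum_{i\le k}(f^w_i-f^w_{i-1})=f^w_k$, which contradicts the
inequality.
\end{proof}

\begin{remark}
The subspace $L$ is an ideal of $H$. The same argument shows that it cannot be
generated by fewer than $|\mathcal A|\ge n^c\max_if_i^w$ elements.
\end{remark}

\section{Proof of Theorem \ref{thmE}}

Cut both the positions and the values into blocks of sizes $1,4,7$. Then $v$ is
the longest element of its double coset. By Lemma \ref{lem:order}, $u\le v$ holds
if and only if
\[
u(1)\le5,\qquad u^{-1}(1)\le5,\qquad
\text{and at most three of } u(1),\dots,u(5)\text{ exceed }5.
\]
Split $P=[e,v]$ into the upper set $U=\{u\in P\mid u(1)\ne1\}$ and its complement
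$D$.

\begin{lemma}\label{lem:means}
The average length on $D$ exceeds the average length on $U$ by $3/59$.
\end{lemma}

\begin{proof}
For $u\in U$ the third condition follows from the first two. So $u(1)$ and
$u^{-1}(1)$ range independently over $\{2,3,4,5\}$, and the other ten entries
form an arbitrary pattern $u'\in S_{10}$. We have
\[
\ell(u)=(u(1)-1)+(u^{-1}(1)-2)+\ell(u').
\]
The average length on $U$ is therefore $\frac52+\frac32+\frac{45}2=\frac{53}2$.

Deleting the fixed point $1$ identifies $D$ with $S_{11}\setminus E$, where $E$
consists of the permutations whose first four entries all exceed $4$. For a
uniformly random $u\in S_{11}$, the numbers $d_i=|\{j>i\mid u(j)<u(i)\}|$ are
independent, $d_i$ is uniform on $\{0,\dots,11-i\}$, and $\ell(u)=\sum d_i$. The
set $E$ is given by $d_1,\dots,d_4\ge4$. It has probability
\[
\frac{7\cdot6\cdot5\cdot4}{11\cdot10\cdot9\cdot8}=\frac7{66},
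\]
and its average length is $\frac{55}2+8$. Hence the average length on $D$ is
$\frac{55}2-\frac7{59}\cdot8=\frac{53}2+\frac3{59}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
We follow Alekseev's argument. Put $\varphi=\ell+\frac3{59}\mathbf 1_U$. By Lemma
\ref{lem:means}, $\varphi$ has the same average on $U$ and on $D$. On each of the
two sets it has the same variance as $\ell$. Hence the standard deviations on $P$
satisfy $0<\sigma_\varphi<\sigma_\ell$.

The interval $[e,v^{(r)}]$ is the product $P^r$. Let $\varphi_r$ be the sum of
$\varphi$ over the $r$ factors. It increases by at least $1$ along every strict
relation, so each set $\{t\le\varphi_r<t+1\}$ is an antichain. Fix $\delta>0$,
and cover the interval of length $\delta\sqrt r$ centered at the mean of
$\varphi_r$ by $\lceil\delta\sqrt r\rceil$ unit intervals. Apply the central
limit theorem, and then let $\delta$ tend to $0$. This shows that $P^r$ has an
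antichain of size at least
\[
(1-o(1))\,\frac{|P|^r}{\sigma_\varphi\sqrt{2\pi r}} .
\]
The length takes consecutive integer values on $P$. So, by the local limit
theorem for lattice distributions \cite[Section~XV.5]{Feller}, the largest rank
of $P^r$ has size $(1+o(1))|P|^r/(\sigma_\ell\sqrt{2\pi r})$. Any $\lambda$ with
$1<\lambda<\sigma_\ell/\sigma_\varphi$ will do.
\end{proof}

\begin{remark}
Neither construction has an analogue for Schubert varieties in Grassmannians.
There the lower intervals are distributive lattices, and the FKG inequality
\cite{FKG} gives $\Var(\ell+\Psi)\ge\Var\ell$ for every increasing function
$\Psi$.
\end{remark}

We end with two questions. What is the best exponent $c$ in Theorem \ref{thmA}?
Does every lower interval in Young's lattice have the Sperner property?

\end{document}
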